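\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\B}{\mathcal B}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\rh}{\varrho}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\dom}{dom}

\title{Calibers and density of countably tight Lindel\"of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer both questions left open by Juh\'asz and Shelah in \emph{Generic left-separated spaces and calibers}. Consistently, there is a nonseparable, hereditarily Lindel\"of, countably tight $T_3$ space for which every uncountable regular cardinal is a caliber. In ZFC, there is a set of $\aleph_1$ uncountable regular cardinals that is not the set of noncalibers of any countably tight space. In Cohen extensions of models of GCH we determine all possible pairs (calibers, density) for hereditarily Lindel\"of countably tight $T_3$ spaces. For Lindel\"of spaces we give a classification that covers all progressive sets of noncalibers and all sets of size $\aleph_1$.
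\end{abstract}

\section{Introduction}

Let $\R$ be the class of uncountable regular cardinals. A cardinal $\rh\in\R$ is a \emph{caliber} of a space $X$ if, for every sequence $\langle U_i:i<\rh\rangle$ of nonempty open sets, some point belongs to $U_i$ for $\rh$ many $i$. Put
\[
N(X)=\{\rh\in\R:\rh\text{ is not a caliber of }X\}.
\]
\emph{\v Sanin's condition} says that $N(X)=\emptyset$. We write HL for ``hereditarily Lindel\"of'' and $\cc$ for $2^\omega$. The density $d(X)$ and the spread $s(X)$ are, by convention, at least $\omega$.

\subsection*{Previous results}

Arhangel'ski\u\i\ \cite{A} proved that a Lindel\"of countably tight $T_3$ space with caliber $\omega_1$ has density at most $\cc$. Juh\'asz and Szentmikl\'ossy \cite{JSz} generalized this, and showed that under CH such a space is separable. Further upper bounds of this kind appear in \cite{BS,BC}.

The best existence theorem known to me is that of Juh\'asz and Shelah \cite[Theorem 2.4]{JSh}. After adding $\kappa$ Cohen reals, every countable $A\subseteq\R\cap\kappa$ equals $N(X)$ for some HL, countably tight, zero-dimensional Hausdorff space $X$. Their space has density $\max(\omega,\sup A)$, the least possible value. They asked two questions, for which I know of no earlier answer.
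\begin{enumerate}
\item[(Q1)] Is it provable in ZFC that a (hereditarily) Lindel\"of countably tight $T_3$ space satisfying \v Sanin's condition is separable? (See \cite[Problem 2.5]{JSh}.)
\item[(Q2)] Does their theorem extend to uncountable sets $A$?
\end{enumerate}

\subsection*{New results}

Let $A\subseteq\R$ be a set and $\delta$ an infinite cardinal. Say that $X$ \emph{realizes} $(A,\delta)$ if $N(X)=A$ and $d(X)=\delta$. Call $(A,\delta)$ \emph{admissible} if
\[
\sup A\le\delta\qquad\text{and}\qquad\cf\delta\in A\cup\{\omega\}.
\]
Every pair realized by a countably tight space is admissible (Lemma \ref{basic}). Our first theorem contains the Juh\'asz--Shelah theorem and also prescribes the density.

\begin{main}\label{A}
Let $\kappa$ be an uncountable cardinal and let $G$ be $\Fn(\kappa,2)$-generic over $V$. In $V[G]$, let $(A,\delta)$ be admissible, with $A$ countable and $\delta\le\kappa$. If $\delta>\max(\omega,\sup A)$, assume also that
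\[
V\models\text{``$2^\delta\le\kappa$, and $\mu^\omega<\delta$ for all $\mu<\delta$''.}
\]
Then, in $V[G]$, the pair $(A,\delta)$ is realized by a countably tight zero-dimensional Hausdorff space $X$ such that $X^\omega$ is HL.
\end{main}

By a \emph{Cohen model} we mean an extension of a model of GCH by $\Fn(\kappa,2)$, where $\kappa\in\R$. In such a model $\cc=\kappa$, and Theorem \ref{A} is best possible.

\begin{main}\label{B}
In a Cohen model the following are equivalent.
\begin{enumerate}
\item $(A,\delta)$ is realized by an HL countably tight Hausdorff space.
\item $(A,\delta)$ is realized by a countably tight zero-dimensional Hausdorff space $X$ such that $X^\omega$ is HL.
\item $(A,\delta)$ is admissible, $A$ is countable, and $\delta\le\cc$.
\end{enumerate}
\end{main}

The pair $(\emptyset,\aleph_\omega)$ gives a negative answer to (Q1), with the least possible value of $\cc$.

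\begin{maincor}\label{C}
It is consistent with $\cc=\aleph_{\omega+1}$ that there is a nonseparable HL countably tight $T_3$ space satisfying \v Sanin's condition. If $\cc<\aleph_{\omega+1}$, there is no such space, even with HL weakened to Lindel\"of.
\end{maincor}

Theorem \ref{B} shows that in a Cohen model the Juh\'asz--Shelah theorem fails for \emph{every} uncountable $A$. For one natural set it fails in ZFC, so (Q2) has a negative answer outright.

\begin{main}[ZFC]\label{D}
There is no countably tight space $X$ with $N(X)=\{\aleph_{\alpha+1}:1\le\alpha<\omega_1\}$.
\end{main}

Uncountable sets do occur for Lindel\"of spaces. A set $K\subseteq\R$ is \emph{progressive} if it is empty or $|K|<\min K$. A \emph{limit point} of $K$ is an ordinal $\mu>0$ with $\mu=\sup(K\cap\mu)$. We call $K$ \emph{pcf-closed} if $\mu^+\in K$ for every limit point $\mu$ of $K$. (For progressive sets in a Cohen model this is equivalent to $\operatorname{pcf}(K)=K$, but we use only the definition just given.)

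\begin{main}\label{E}
Work in a Cohen model. Let $\lambda$ be an infinite cardinal. Let $A\subseteq\R$ be a set containing every $\rh\in\R$ with $\rh\le\lambda$, and suppose that $A'=\{\rh\in A:\rh>\lambda\}$ is progressive. For infinite $\delta\le\cc$ the following are equivalent.
\begin{enumerate}
\item $(A,\delta)$ is realized by a Lindel\"of countably tight $T_3$ space.
\item $(A,\delta)$ is admissible and $A'$ is a union of at most $\lambda$ pcf-closed sets.
\end{enumerate}
The space in (1) can be taken zero-dimensional.
\end{main}

Taking $\lambda=\omega$ covers all progressive $A$. Taking $\lambda\in\{\omega,\omega_1\}$ covers all $A$ of size at most $\aleph_1$. If $\omega_1\notin A$, the restriction $\delta\le\cc$ is necessary by Arhangel'ski\u\i's theorem.

The constructions have two steps. We first realize $(A,\delta)$ by a space that need not be Hausdorff, and then use Cohen reals to turn it into a zero-dimensional Hausdorff space. The second step generalizes the forcing of \cite{JSh}, which corresponds to starting from an ordinal whose open sets are the final segments.

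\section{Preliminaries}

Spaces are nonempty, and no separation axiom is assumed unless stated. A space fails to be HL exactly when there are points $x_i$ and basic open sets $U_i\ni x_i$, for $i<\omega_1$, such that $x_j\notin U_i$ whenever $i<j$.

A \emph{$\rh$-rank} on $X$ is an unbounded function $\varphi:X\to\rh$ such that $\{\varphi>\alpha\}$ is open for every $\alpha<\rh$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] For $\rh\in\R$, the following are equivalent: $\rh\in N(X)$; $X$ is the union of an increasing $\rh$-sequence of nondense sets; $X$ has a $\rh$-rank.
\item[(b)] If $X$ is countably tight, then $(N(X),d(X))$ is admissible.
\item[(c)] For a countable topological sum, $N(\bigoplus_nX_n)=\bigcup_nN(X_n)$ and $d(\bigoplus_nX_n)=\sup_nd(X_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\langle U_i:i<\rh\rangle$ witnesses $\rh\in N(X)$, the proper closed sets $F_\alpha=X\setminus\bigcup_{i\ge\alpha}U_i$ increase and cover $X$. Given any increasing cover by nondense sets $F_\alpha$, the function $\varphi(x)=\min\{\alpha:x\in\overline{F_\alpha}\}$ is a rank. Given a rank $\varphi$, the sets $\{\varphi>\alpha\}$ witness $\rh\in N(X)$.

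(b) Every regular $\rh>d(X)$ is a caliber, by the pigeonhole principle. Suppose $\theta=\cf d(X)>\omega$. Write a dense set as an increasing union of sets $D_i$, $i<\theta$, each of size less than $d(X)$. The sets $\overline{D_i}$ are proper, and they cover $X$ by countable tightness. So $\theta\in N(X)$.

(c) Among $\rh$ nonempty open sets, $\rh$ many meet the same summand. The rest is clear.
\end{proof}

We also use the following standard fact. If $G$ is $\Fn(\kappa,2)$-generic and $S\in V[G]$ is a subset of $V$ of size at most $\nu$, where $\omega\le\nu<\kappa$, then $S\in V_1=V[G\cap\Fn(J,2)]$ for some $J\in V$ of size $\nu$. Moreover $V[G]$ is an $\Fn(\kappa,2)$-generic extension of $V_1$.

\section{A transfer theorem}

A \emph{seed} is a pair $(Y,\B)$, where $Y$ is a countably tight space and $\B$ is a base that contains $Y$, is closed under finite intersections, and consists of Lindel\"of sets.

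\begin{theorem}\label{transfer}
In $V$, let $\kappa$ be infinite and let $(Y,\B)$ be a seed with $|Y|,|\B|\le\kappa$. In every $\Fn(\kappa,2)$-generic extension there is a Lindel\"of, countably tight, zero-dimensional Hausdorff space $X$ with
\[
N(X)=N(Y)^V\qquad\text{and}\qquad d(X)=d(Y)^V.
\]
If all finite powers of $Y$ are HL in $V$, then $X^\omega$ is HL.
\end{theorem}

The arguments for calibers, tightness and HL below extend those of \cite[Lemmas 2.1--2.3]{JSh}.

\begin{proof}
Let $X=Y\times\omega$, with projection $\pi:X\to Y$. Put $I=\B\times\kappa$, and write $B_s=B$ for $s=(B,\xi)\in I$. The set
\[
E=\{(s,x)\in I\times X:\pi(x)\in B_s\}
\]
has size $\kappa$, so we may force with $P=\Fn(E,2)$. A condition \emph{mentions} $x$ if its domain contains a pair $(s,x)$. For a generic $G$, let
\[
H_s=\{x\in X:(s,x)\in E\text{ and }({\textstyle\bigcup G})(s,x)=1\}.
\]
Give $X$ the topology generated by the sets $H_s$ and their complements. It has a base of clopen sets
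\[
[\eps]=\{x\in X:\forall s\in\dom\eps\ (x\in H_s\leftrightarrow\eps(s)=1)\},\qquad\eps\in\Fn(I,2).
\]
By genericity, the sets $H_{(Y,\xi)}$ separate points, and $\pi^{-1}(B)=\bigcup_{\xi<\kappa}H_{(B,\xi)}$ for $B\in\B$. Thus $X$ is zero-dimensional Hausdorff and each $\pi^{-1}(B)$ is open.

In $V$, define
\begin{align*}
B(\eps)&=Y\cap\bigcap\{B_s:\eps(s)=1\}\in\B,\\
\eps*x&=\{((s,x),\eps(s)):s\in\dom\eps,\ (s,x)\in E\}\in P.
\end{align*}
Then $x\in[\eps]$ if and only if $\pi(x)\in B(\eps)$ and $\eps*x\in G$. Hence
\begin{equation}\label{force}
q\Vdash x\in[\eps]\quad\Longleftrightarrow\quad\pi(x)\in B(\eps)\text{ and }\eps*x\subseteq q.
\end{equation}

\medskip\noindent\emph{Density.}
Let $D\in V$ be dense in $Y$. If $[\eps]\ne\emptyset$, there is $y\in D\cap B(\eps)$, and by genericity $\eps*(y,k)\in G$ for some $k$. So $D\times\omega$ is dense in $X$.

Conversely, let $S$ be dense in $X$. By the ccc, $\pi[S]$ is contained in a ground model subset of $Y$ of size at most $|S|+\omega$. That subset meets every nonempty member of $\B$. Thus $d(X)=d(Y)^V$.

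\medskip\noindent\emph{Calibers.}
If $\rh\in N(Y)^V$, this is witnessed by members of $\B$, and their preimages witness $\rh\in N(X)$.

Suppose instead that $\rh$ is a caliber of $Y$ in $V$, and that $p$ forces $[\dot\eps_i]\ne\emptyset$ for all $i<\rh$. Choose $p_i\le p$ forcing $\dot\eps_i=\eps_i$. Each $B(\eps_i)$ is nonempty, so there are $y\in Y$ and $J\in[\rh]^\rh$ with $y\in B(\eps_i)$ for $i\in J$. Shrinking $J$, we may fix $x=(y,k)$ mentioned by no $p_i$ with $i\in J$. For these $i$, the condition $q_i=p_i\cup(\eps_i*x)$ forces $x\in[\dot\eps_i]$.

Some extension of $p$ forces $\{i\in J:q_i\in\dot G\}$ to have size $\rh$. Otherwise, by the ccc, $p$ would force this set to be contained in a fixed $\beta<\rh$, which any $q_i$ with $i\in J\setminus\beta$ refutes. So $\rh$ is a caliber of $X$.

\medskip
In the next two steps, $M\in V$ is a countable elementary submodel of a large $H(\chi)$ containing $Y,\B,\kappa$ and the objects listed. Finite subsets of $M$ belong to $M$, and countable members of $M$ are subsets of $M$. Consequently
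\begin{equation}\label{amalg}
\text{if $q\in P$, $r\in P\cap M$ and $r\le q\cap M$, then $q\cup r\in P$.}
\end{equation}

\noindent\emph{Countable tightness.}
Suppose $p\Vdash x\in\overline{\dot S}\setminus\dot S$, and let $p,x,\dot S\in M$. We show that $p\Vdash x\in\overline{\dot S\cap M}$.

Let $q\le p$ force $x\in[\eps]$. Put $q_0=q\cap M$ and $\eps_0=\eps\cap M$. Then $q_0\le p$, and $q_0\Vdash x\in[\eps_0]$ by \eqref{force}. Let $F$ be the finite set of points of $X\cap M$ mentioned by $q$, and let
\[
T=\{z\in X\setminus F:\exists r\le q_0\ (r\Vdash z\in\dot S\cap[\eps_0])\}\in M.
\]
If $\pi(x)\in B\in\B$, then $q_0$ forces that $([\eps_0]\cap\pi^{-1}(B))\setminus(F\setminus\{x\})$ is a neighbourhood of $x$. This neighbourhood contains a point of $\dot S$, necessarily different from $x$. Hence $\pi[T]$ meets $B$, and so $\pi(x)\in\overline{\pi[T]}$ in $Y$.

By countable tightness of $Y$ and elementarity, $\pi(x)\in\overline{\pi[T\cap M]}$. Choose $z\in T\cap M$ with $\pi(z)\in B(\eps)$, and choose $r\in M$ witnessing $z\in T$. Then $q\cup r\cup(\eps*z)$ is a condition. Indeed, \eqref{amalg} applies, $q$ does not mention $z$, and $(\eps*z)\cap M=\eps_0*z\subseteq r$. This condition forces $z\in\dot S\cap M\cap[\eps]$.

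\medskip\noindent\emph{The Lindel\"of property.}
Given an open cover, consider all $\eps$ such that $[\eps]$ lies in a member of the cover. It thus suffices to treat the case where $p$ forces that $\dot U\subseteq\Fn(I,2)$ is closed under extensions and that $\{[\eps]:\eps\in\dot U\}$ covers $X$. Let $p,\dot U\in M$. Given $q\le p$ and $x\in X$, we find $\eps\in M$ and an extension of $q$ forcing ``$\eps\in\dot U$ and $x\in[\eps]$''. This shows that $\dot U\cap M$ gives a countable subcover.

Put $q_0=q\cap M\le p$. If $x\in M$, elementarity gives $\eps\in M$ and $r\le q_0$ in $M$ forcing the required statement, and $q\cup r$ works.

Suppose $x\notin M$. Put
\begin{align*}
\eta&=\{(s,q(s,x)):s\in I\cap M,\ (s,x)\in\dom q\},\\
\mathcal E&=\{\eps\in\Fn(I,2):\eta\subseteq\eps\text{ and }\exists r\le q_0\ (r\Vdash\eps\in\dot U)\}.
\end{align*}
Then $\eta,\mathcal E\in M$ and $\pi(x)\in B(\eta)$.

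We claim that $\{B(\eps):\eps\in\mathcal E\}$ covers $B(\eta)$. Given $y\in B(\eta)$, choose $z\in\pi^{-1}(y)$ not mentioned by $q_0$. There are $r\le q_0\cup(\eta*z)$ and $\eps'$ such that $r$ forces $\eps'\in\dot U$ and $z\in[\eps']$. Since $r$ also forces $z\in[\eta]$, the union $\eps=\eta\cup\eps'$ is a function. It belongs to $\mathcal E$, and $y\in B(\eps)$.

Since $B(\eta)$ is Lindel\"of, elementarity gives $\eps\in\mathcal E\cap M$ with $\pi(x)\in B(\eps)$. Let $r\in M$ witness $\eps\in\mathcal E$. The condition $r$ does not mention $x$. Also $\eps*x$ agrees with $q$, because $\eta\subseteq\eps\subseteq M$. So $q\cup r\cup(\eps*x)$ is a condition, and it is as required.

\medskip\noindent\emph{Hereditarily Lindel\"of powers.}
Assume that all finite powers of $Y$ are HL. It suffices to show that each $X^n$ is HL, since a family of basic open subsets of $X^\omega$ splits into countably many families according to their supports.

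Suppose $p$ forces that points $(\dot x_i^k)_{k<n}$ and their neighbourhoods $\prod_{k<n}[\dot\eps_i^k]$, for $i<\omega_1$, witness that $X^n$ is not HL. Choose $p_i\le p$ deciding these objects to be $x_i^k$ and $\eps_i^k$. Extending $p_i$, assume that $\dom p_i=E\cap(a_i\times b_i)$, where $a_i\subseteq I$ and $b_i\subseteq X$ are finite, $\dom\eps_i^k\subseteq a_i$, and $x_i^k\in b_i$.

Enumerate $b_i$ without repetition as $\{z_i^l:l<m_i\}$. Define $t_i^l:a_i\to2$ by $t_i^l(s)=p_i(s,z_i^l)$ if $(s,z_i^l)\in E$, and $t_i^l(s)=0$ otherwise. Then $p_i=\bigcup_lt_i^l*z_i^l$ and $\pi(z_i^l)\in B(t_i^l)$. By \eqref{force}, $\eps_i^k\subseteq t_i^l$ whenever $x_i^k=z_i^l$.

Passing to an uncountable set of indices, we may assume:
\begin{itemize}
\item the $a_i$ and the $b_i$ form $\Delta$-systems with roots $a$ and $b$, and $m_i=m$;
\item each point of $b$ has the same position in all the enumerations;
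\item $x_i^k=z_i^{l(k)}$, where $l(k)$ does not depend on $i$;
\item $t_i^l\restriction a$ does not depend on $i$.
\end{itemize}
Since $Y^m$ is HL, there are $i<j$ such that $\pi(z_j^l)\in B(t_i^l)$ for all $l<m$. Each $t_i^l\cup t_j^l$ is a function, and $z_i^l=z_j^{l'}$ implies $l=l'$. Therefore
\[
q=\bigcup_{l<m}\bigl(t_i^l*z_i^l\bigr)\ \cup\ \bigcup_{l<m}\bigl((t_i^l\cup t_j^l)*z_j^l\bigr)
\]
is a condition extending $p_i$ and $p_j$. By \eqref{force} it forces $z_j^l\in[t_i^l]$ for all $l$. Hence it forces $x_j^k\in[\eps_i^k]$ for all $k$, a contradiction.
\end{proof}

\section{Noetherian seeds and Theorem \ref{A}}

A space is \emph{Noetherian} if it has no infinite strictly decreasing sequence of closed sets. A finite product of Noetherian spaces is HL. Otherwise there are points $x_n$ and open boxes $U_n\ni x_n$ with $x_m\notin U_n$ for $n<m<\omega$. By Ramsey's theorem a single coordinate witnesses this on an infinite subsequence, and that factor is not Noetherian.

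For $\rh\in\R$, let $Y_\rh$ be $\rh$ with the final segments as open sets. This space is Noetherian and countably tight, has $\rh$ open sets, and realizes $(\{\rh\},\rh)$.

The next lemma supplies an analogue for singular cardinals. It is a topological version of the infinitary J\'onsson algebras of Erd\H os and Hajnal \cite{EH}. The idea of excluding descending chains and then taking a minimal large subalgebra comes from that theory; see Galvin and Prikry \cite{GP}.

\begin{lemma}\label{jonsson}
Let $\delta$ be a singular cardinal with $\mu^\omega<\delta$ for all $\mu<\delta$. There is a Noetherian countably tight space $Y_\delta$ of size $\delta$ whose dense subsets are exactly its subsets of size $\delta$. It realizes $(\{\cf\delta\}\cap\R,\delta)$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be a maximal family of countably infinite subsets of $\delta$ with pairwise finite intersections. Declare $F\subseteq\delta$ closed if
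\[
a\in\mathcal A\text{ and }|a\cap F|=\omega\quad\Longrightarrow\quad a\subseteq F.
\]
This property is preserved by arbitrary intersections and finite unions, so it defines a topology on $\delta$.

The topology is countably tight. Indeed, let $S\subseteq\delta$ and $F=\bigcup\{\overline C:C\in[S]^{\le\omega}\}$. If $a\cap F$ is infinite, this countable set lies in a single $\overline C$, and so $a\subseteq\overline C\subseteq F$. Thus $F$ is closed and equals $\overline S$.

The topology is Noetherian. Suppose that $F_0\supsetneq F_1\supsetneq\cdots$ are closed, and pick $x_n\in F_n\setminus F_{n+1}$. By maximality, some $a\in\mathcal A$ contains infinitely many $x_n$. Then $a$ meets each $F_m$ in an infinite set, so $a\subseteq\bigcap_mF_m$. But this intersection contains no $x_n$.

Small sets have small closures. Let $|S|<\delta$ and $\mu=(|S|+2)^\omega<\delta$. Put $S_0=S$ and
\[
S_{\alpha+1}=S_\alpha\cup\bigcup\{a\in\mathcal A:|a\cap S_\alpha|=\omega\},
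\]
taking unions at limits. The sets $a$ used at a given step have distinct traces on $S_\alpha$. Since $\mu^\omega=\mu\ge\omega_1$, induction gives $|S_\alpha|\le\mu$ for $\alpha\le\omega_1$. The set $S_{\omega_1}$ is closed, so $|\overline S|<\delta$.

Since the space is Noetherian, there is a minimal closed set $Y_\delta$ of size $\delta$. As a subspace it is Noetherian and countably tight. Its subsets of size $\delta$ are dense by minimality, and its smaller subsets are not dense by the preceding paragraph. In particular $d(Y_\delta)=\delta$.

If $\cf\delta>\omega$, then $\cf\delta\in N(Y_\delta)$ by Lemma \ref{basic}(b). Conversely, let $\rh\in N(Y_\delta)$. Then $\rh<\delta$, and $Y_\delta$ is the union of an increasing $\rh$-sequence of sets of size less than $\delta$. Their sizes must be unbounded in $\delta$. Hence $\rh=\cf\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
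Choose an intermediate extension $V_1$ by a countable part of the forcing such that $A\in V_1$. Countable forcing does not change $2^\delta$ or any $\mu^\omega$, so the arithmetic assumption, when made, holds in $V_1$.

Work in $V_1$. Let $Y$ be the topological sum of a one-point space, the spaces $Y_\rh$ for $\rh\in A$, and, if $\delta>\max(\omega,\sup A)$, the space $Y_\delta$. In that last case admissibility implies that $\delta$ is singular, so Lemma \ref{jonsson} applies. By Lemma \ref{basic}(c) and admissibility, $Y$ realizes $(A,\delta)$.

The space $Y$ is countably tight. Each finite power of $Y$ is a countable union of finite products of Noetherian spaces, and so is HL. Let $\B$ consist of $Y$ and all open subsets of the summands. Then $(Y,\B)$ is a seed with $|Y|,|\B|\le\kappa$. Apply Theorem \ref{transfer} over $V_1$.
\end{proof}

\section{Restrictions on the set of noncalibers}

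Products of cardinals are ordered pointwise. Consider the following statement, a form of Shelah's strong hypothesis:
\begin{equation}
\cf\Bigl(\prod K\Bigr)\le(\sup K)^+\quad\text{for every progressive }K\subseteq\R.\tag{H}
\end{equation}
It holds in every ccc extension of a model of GCH. Indeed, let $\mu=\sup K$. By the ccc, every member of $\prod K$ is dominated on $K$ by a ground model member of $\prod(\R\cap\mu^+)$. There are at most $(2^\mu)^V=\mu^+$ such functions.

\begin{theorem}\label{spread}
Under {\rm(H)}, every space $X$ satisfies $|N(X)|\le s(X)$.
\end{theorem}

\begin{proof}
Let $\lambda=s(X)$ and suppose $|N(X)|>\lambda$. Choose a strictly increasing sequence $\langle\sigma_\alpha:\alpha<\lambda^+\rangle$ in $N(X)$ with $\sigma_0>\lambda^+$. For $i<\lambda^+$, put $\rh_i=\sigma_{\omega\cdot i+2}$ and fix a $\rh_i$-rank $\varphi_i$. By (H),
\[
\cf\Bigl(\prod_{i<j}\rh_i\Bigr)\le\sigma_{\omega\cdot j}^+<\rh_j\qquad(j<\lambda^+).
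\]
So $X$ is covered by fewer than $\rh_j$ sets of the form $\{x:\forall i<j\ \varphi_i(x)\le g(i)\}$, with $g\in\prod_{i<j}\rh_i$. Since $\rh_j$ is regular, $\varphi_j$ is unbounded on one of them, say
\[
X_j=\{x:\forall i<j\ \varphi_i(x)\le g_j(i)\}.
\]
Fix all the $g_j$. Since $\rh_j>\lambda^+$, we can recursively choose $\beta_j<\rh_j$ and $x_j\in X_j$ so that
\[
\beta_j\ge g_k(j)\ \ (j<k<\lambda^+),\qquad
\beta_j\ge\varphi_j(x_i)\ \ (i<j),\qquad
\varphi_j(x_j)>\beta_j.
\]
The open set $\{\varphi_j>\beta_j\}$ contains $x_j$ and no $x_i$ with $i\ne j$. This gives a discrete subspace of size $\lambda^+$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Clearly (2) implies (1). Assume (1). Admissibility follows from Lemma \ref{basic}. HL spaces have countable spread, so $A$ is countable by Theorem \ref{spread}. Finally, an HL Hausdorff space has at most $\cc$ points, by de Groot's inequality (see \cite{J}). This proves (3).

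Assume (3). If $\delta>\max(\omega,\sup A)$, then $\delta$ is singular, so $\delta<\kappa=\cc$. GCH in the ground model then gives the arithmetic assumption of Theorem \ref{A}. Thus Theorem \ref{A} yields (2) in every case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For the first assertion, apply Theorem \ref{B} to $(\emptyset,\aleph_\omega)$ with $\kappa=\aleph_{\omega+1}$.

If $\cc<\aleph_{\omega+1}$, then $\cc<\aleph_\omega$ by K\"onig's theorem. Let $X$ be a Lindel\"of countably tight $T_3$ space with $N(X)=\emptyset$. Arhangel'ski\u\i's theorem gives $d(X)\le\cc$, and Lemma \ref{basic}(b) gives $\cf d(X)=\omega$. So $d(X)=\omega$.
\end{proof}

We next drop the assumption of small spread. Let $\langle\rh_i:i<\gamma\rangle$ be strictly increasing in $\R$, where $\gamma<\rh_0$ is a nonzero limit ordinal, and let $\mu=\sup_i\rh_i$. Write $f\le^*g$ if $f(i)\le g(i)$ for all sufficiently large $i<\gamma$. A \emph{scale} is a $\le^*$-increasing sequence that is $\le^*$-cofinal in $\prod_{i<\gamma}\rh_i$.

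Under (H) there is a scale of length $\mu^+$. Indeed, any family of fewer than $\mu$ functions is $\le^*$-bounded, by taking suprema on a tail. Since $\mu$ is singular, so is any family of $\mu$ functions. One can therefore dominate a cofinal family recursively in $\mu^+$ steps.

\begin{prop}\label{scale}
Let $X$ be countably tight and let $\theta\in\R$ be a caliber of $X$. Let $\langle\rh_i:i<\theta\rangle$ be strictly increasing in $N(X)$, with $\rh_0>\theta$. For nonzero limit $\gamma\le\theta$, put $\mu_\gamma=\sup_{i<\gamma}\rh_i$.
\begin{enumerate}
\item[(a)] If $\prod_{i<\theta}\rh_i$ has a scale of length $\mu_\theta^+$, then $\mu_\theta^+\in N(X)$.
\item[(b)] If {\rm(H)} holds and $X$ is regular and Lindel\"of, then $\mu_\gamma^+\in N(X)$ for all $\gamma$ in a club subset of $\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\rh_i$-ranks $\varphi_i$. For nonzero limit $\gamma\le\theta$ and $f\in\prod_{i<\gamma}\rh_i$, put
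\[
F_\gamma(f)=\bigcup_{\alpha<\gamma}\ \bigcap_{\alpha\le i<\gamma}\{\varphi_i\le f(i)\}.
\]
As $f$ runs through a scale, these sets increase and cover $X$.

Each $F_\theta(f)$ is the union of an increasing $\theta$-sequence of closed sets, so it is closed by countable tightness. It is also a proper subset of $X$: since $\theta$ is a caliber, some point lies in $\{\varphi_i>f(i)\}$ for $\theta$ many $i$. Lemma \ref{basic}(a) now gives (a).

For (b), let $S$ be the set of nonzero limit $\gamma<\theta$ with $\mu_\gamma^+\notin N(X)$. For $\gamma\in S$, apply Lemma \ref{basic}(a) along a scale of length $\mu_\gamma^+$. This gives $f_\gamma\in\prod_{i<\gamma}\rh_i$ such that $F_\gamma(f_\gamma)$ is dense. Since $\theta<\rh_0$, the formula
\[
f(i)=\sup\{f_\gamma(i):i<\gamma\in S\}
\]
defines a member of $\prod_{i<\theta}\rh_i$. By regularity, choose a nonempty open $W$ with $\overline W\cap F_\theta(f)=\emptyset$.

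For every $\alpha<\theta$, the open sets $\{\varphi_i>f(i)\}$ with $\alpha\le i<\theta$ cover $\overline W$. As $\overline W$ is Lindel\"of, there is $h(\alpha)<\theta$ such that those with $\alpha\le i<h(\alpha)$ already cover it. Let $C$ be the club of nonzero limit ordinals below $\theta$ that are closed under $h$.

If $\gamma\in C\cap S$, every $x\in W$ satisfies $\varphi_i(x)>f(i)\ge f_\gamma(i)$ for unboundedly many $i<\gamma$. Then $W$ misses the dense set $F_\gamma(f_\gamma)$, which is impossible. So $C\cap S=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
We use the following case of Shelah's representation theorem, a theorem of ZFC (see \cite[Theorem 2.23]{AM}). There is a club $C\subseteq\omega_1\setminus\{0\}$ such that $\prod_{\alpha\in C}\aleph_{\alpha+1}$ has a scale of length $\aleph_{\omega_1+1}$ modulo bounded sets.

If $X$ were a space as in Theorem \ref{D}, then $\omega_1$ would be a caliber of $X$. Proposition \ref{scale}(a) would give $\aleph_{\omega_1+1}\in N(X)$, a contradiction.
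\end{proof}

\section{Uncountable sets: proof of Theorem \ref{E}}

The next lemma is a simple case of known results on the Tukey spectrum of a product; see Gartside and Mamatelashvili \cite{GM} and Gilton \cite{G}. We include its proof.

\begin{lemma}\label{product}
Assume {\rm(H)}, and let $K$ be progressive and pcf-closed.
\begin{enumerate}
\item[(a)] If $K\ne\emptyset$, then $K$ has a maximum and $\cf(\prod K)\le\max K$.
\item[(b)] If $\rh\in\R\setminus K$, every $\rh$-sequence in $\prod K$ has a bounded subsequence of length $\rh$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is clear for finite $K$. An infinite $K$ has a largest limit point $\mu$. Then $K\setminus\mu$ is finite and contains $\mu^+$. Apply (H) to $K\cap\mu$.

(b) Every limit point $\nu$ of $K\cap\rh$ is singular, because $\cf\nu\le|K|<\min K<\nu$. So $\nu<\rh$. Since $\nu^+\in K$ and $\rh\notin K$, also $\nu^+<\rh$. Thus $K\cap\rh$ is pcf-closed, and by (a) its product has cofinality less than $\rh$. Hence $\rh$ many of the given functions have a common bound on $K\cap\rh$. On the remaining coordinates, all of which exceed $\rh$, take their supremum.
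\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
\emph{(1) implies (2).} Let $X$ be as in (1). Admissibility follows from Lemma \ref{basic}.

Call $T\subseteq A'$ \emph{tame} if $\nu^+\in A'$ for every limit point $\nu$ of $T$. Adding all these cardinals $\nu^+$ to $T$ creates no new limit points. So every tame set lies in a pcf-closed subset of $A'$. Subsets of tame sets are tame, as are finite subsets of $A'$. It suffices to prove, by induction on the ordinal $\mu$, that $A'\cap\mu$ is a union of $\lambda$ tame sets.

The case $\mu=0$ is trivial. If $\nu=\sup(A'\cap\mu)<\mu$, then $A'\cap\mu$ differs from $A'\cap\nu$ by at most one point. If $\mu$ is a limit point of $A'$ with $\cf\mu\le\lambda$, take the union of the decompositions along a cofinal sequence.

There remains the case of a limit point $\mu$ with $\theta=\cf\mu>\lambda$. Here $\lambda<\theta\le|A'|<\min A'$, so $\theta$ is a caliber of $X$. Apply both parts of Proposition \ref{scale} to a strictly increasing cofinal $\theta$-sequence in $A'\cap\mu$. We obtain a club $D\subseteq\mu$ of order type $\theta$ such that
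\[
\nu^+\in A'\qquad\text{for all }\nu\in D\cup\{\mu\}.
\]
Enumerate $\{0\}\cup D$ increasingly as $\langle\nu_i:i<\theta\rangle$. By induction, write
\[
A'\cap[\nu_i,\nu_{i+1})=\bigcup_{\xi<\lambda}T_{i,\xi}
\]
with each $T_{i,\xi}$ tame, and put $T_\xi=\bigcup_{i<\theta}T_{i,\xi}$. A limit point of $T_\xi$ either belongs to $D\cup\{\mu\}$, or lies in some interval $(\nu_i,\nu_{i+1})$ and is a limit point of $T_{i,\xi}$. So the sets $T_\xi$ are tame, and their union is $A'\cap\mu$.

\medskip
\emph{(2) implies (1).} First, $\lambda\le\delta$. This is clear if $\lambda=\omega$, and otherwise $\lambda=\sup(\R\cap\lambda^+)\le\sup A$.

If $A'\ne\emptyset$, then $\lambda+|A'|<\min A'\le\kappa$. So the given decomposition of $A'$ belongs to an intermediate extension $V_1$ by fewer than $\kappa$ Cohen reals. If $A'=\emptyset$, let $V_1=V$. Work in $V_1$, where (H) holds.

Adding the singletons $\{\rh\}$ for $\rh\in\R$ with $\rh\le\lambda$, write $A=\bigcup_{\xi<\lambda}K_\xi$, where each $K_\xi$ is progressive and pcf-closed, possibly empty. By Lemma \ref{product}(a), choose a cofinal set $L_\xi\subseteq\prod K_\xi$ of size at most $\delta$ that contains the zero function and is closed under pointwise maxima of pairs. Let
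\[
Y=\Bigl\{y\in\prod_{\xi<\lambda}L_\xi:y_\xi=0\text{ for all but finitely many }\xi\Bigr\}.
\]
With the coordinatewise order, $Y$ is a join-semilattice with a least element, and $|Y|\le\delta$.

Declare the upward closed subsets of $Y$ open, and let $\B$ consist of the cones $\{z:z\ge y\}$. This base contains $Y$ and is closed under finite intersections. Each cone is compact, since any open set containing its least element contains the whole cone. A point lies in $\overline S$ exactly when it is below some member of $S$, so $Y$ is countably tight. Thus $(Y,\B)$ is a seed.

We check that $N(Y)=A$. If $\rh\in K_\xi$, then $y\mapsto y_\xi(\rh)$ is a $\rh$-rank. If $\rh\in\R\setminus A$, then $\rh>\lambda$. So any $\rh$-sequence in $Y$ has a subsequence of length $\rh$ with a fixed finite support. Finitely many applications of Lemma \ref{product}(b) give a further subsequence of length $\rh$ that is bounded in $Y$. The corresponding cones have a common point, so $\rh$ is a caliber.

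Theorem \ref{transfer}, applied over $V_1$, gives in the Cohen model a Lindel\"of, countably tight, zero-dimensional Hausdorff space $X_0$ with $N(X_0)=A$ and $d(X_0)\le\delta$. By Theorem \ref{B}, there is a space $X_1$ with the same properties realizing $(\{\cf\delta\}\cap\R,\delta)$. Then $X_0\oplus X_1$ realizes $(A,\delta)$.
\end{proof}

\paragraph{What remains open.}
Theorem \ref{E} does not cover every set $A$. The first case not covered is $|A|=\aleph_2$ with $\omega_1\notin A$ and $\omega_2\in A$. I also do not know whether $\cc>\aleph_\omega$ alone implies the existence of a space as in Corollary \ref{C}.

\begin{thebibliography}{99}
\bibitem{AM} U. Abraham and M. Magidor, Cardinal arithmetic, in: \emph{Handbook of Set Theory}, Springer, 2010, 1149--1227.
\bibitem{A} A. V. Arhangel'ski\u\i, Projective $\sigma$-compactness, $\omega_1$-caliber, and $C_p$-spaces, \emph{Topology Appl.} 104 (2000).
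\bibitem{BC} A. Bella and N. Carlson, On weakening tightness to weak tightness, arXiv:1901.04887.
\bibitem{BS} A. Bella and S. Spadaro, On the cardinality of almost discretely Lindel\"of spaces, arXiv:1611.07267.
\bibitem{EH} P. Erd\H os and A. Hajnal, On a problem of B. J\'onsson, \emph{Bull. Acad. Polon. Sci.} 14 (1966), 19--23.
\bibitem{GP} F. Galvin and K. Prikry, Infinitary J\'onsson algebras and partition relations, \emph{Algebra Universalis} 6 (1976), 367--376.
\bibitem{GM} P. Gartside and A. Mamatelashvili, Tukey order, calibres and the rationals, arXiv:1606.06493.
\bibitem{G} T. Gilton, PCF theory and the Tukey spectrum, \emph{Fund. Math.} 265 (2024), 15--33.
\bibitem{J} I. Juh\'asz, \emph{Cardinal Functions in Topology: Ten Years Later}, Math. Centre Tracts 123, Amsterdam, 1980.
\bibitem{JSh} I. Juh\'asz and S. Shelah, Generic left-separated spaces and calibers, \emph{Topology Appl.} 132 (2003); arXiv:math/0212027.
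\bibitem{JSz} I. Juh\'asz and Z. Szentmikl\'ossy, Calibers, free sequences and density, \emph{Topology Appl.} 119 (2002), 315--324.
\end{thebibliography}

\end{document}
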